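\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A Linear System for Euler-Helfrich Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Palmer and P\'ampano: an axially symmetric equilibrium of the Euler-Helfrich energy either has constant mean curvature or solves a second order equation, which is itself variational.

The proof starts from the energy and treats discs and annuli together. It rests on one variation of the profile curve and on uniqueness for a $2\times2$ linear system.
\\

\noindent K{\tiny EY} W{\tiny ORDS}.\, Helfrich Energy, Elastic Boundary, Reduced Membrane Equation.

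\noindent MSC C{\tiny LASSIFICATION} (2020).\, 49Q10, 53A05.
\end{abstract}

\section{Introduction}

An open lipid membrane with an elastic edge can be described by a surface whose energy is Helfrich's curvature energy (\cite{Helfrich}) plus the bending energy and line tension of its boundary. The equilibria of this \emph{Euler-Helfrich} functional solve a fourth order equation with three boundary conditions, \cite{PP2}.

For surfaces of revolution the equation has a first integral, found by Zheng and Liu \cite{ZL}, which measures the force along the axis (see \cite{CG}, \cite{CGR} and, for a recent account, \cite{Tu26}). Tu \cite{Tu} showed that this force vanishes when the membrane has a free edge with line tension. The main result of Palmer and P\'ampano \cite{PP} lowers the order once more: an axially symmetric equilibrium either has mean curvature $H\equiv-c_o$, where $c_o$ is the spontaneous curvature, or satisfies, after a vertical translation,
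\begin{equation}\label{RME}
H+c_o=-\frac{\nu_3}{z}\,.
\end{equation}
Here $z$ is the height along the axis and $\nu_3$ is the vertical component of the normal. Equation \eqref{RME}, now called the \emph{reduced membrane equation}, is the starting point of later work such as \cite{LPP} and \cite{PP3}.

The proof in \cite{PP} begins with the first variation formula for general surfaces and its Noether currents. For discs, the axial force is evaluated at the pole. For annuli, it is evaluated by a flux theorem whose proof uses all three boundary conditions, and further results from \cite{PP2} enter according to whether the saddle-splay modulus vanishes.

In this paper the reduction is obtained without the fourth order equation, the flux theorem, any boundary condition or any analysis at the pole. Sliding one part of the surface along the axis changes the energy only in the band that joins it to the rest, so the axial force vanishes on every parallel. What remains is a \emph{linear} first order system for $H+c_o$ and the radial force. The function $z(H+c_o)+\nu_3$ is the first component of another solution of this system, and a vertical translation makes that solution vanish at one point. It therefore vanishes everywhere, which is \eqref{RME}.

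Varying the profile curve is a standard method, \cite{SBL}, \cite{JS}, \cite{CGR}. In particular, Lemma \ref{system} below is a multiplier-free form of known shape equations. Its closest antecedent is Appendix B of \cite{Tu}, which does not reach \eqref{RME}. The idea of comparing $H+c_o$ with $z(H+c_o)+\nu_3$ comes from the second proof for discs in \cite{PP}, where both functions solve a second order equation that is singular at the pole. Our contribution is to make this comparison within the first order system, where it takes a few lines and can start from any parallel on which $H+c_o\neq0$.

The reduction is proved in Sections \ref{2} and \ref{3}. In Section \ref{4} we deduce the complete statements of \cite{PP}, including the second order variational problem and the classification of the boundary circles.

\section{The Variational Problem}\label{2}

Let $X:\Sigma\rightarrow{\bf R}^3$ be a $\mathcal{C}^4$ immersion of a compact, connected, oriented surface with boundary. We write $\nu$ for its unit normal, $K$ for its Gaussian curvature, and fix the sign of $H$ by $\Delta X=2H\nu$. With $h:=H+c_o$, the Helfrich and Euler-Helfrich energies are
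$$\mathcal{H}:=\int_\Sigma h^2\,d\Sigma\,,\qquad E:=a\mathcal{H}+b\int_\Sigma K\,d\Sigma+\oint_{\partial\Sigma}\left(\alpha\kappa^2+\beta\right)ds\,,$$
where $a,\alpha,\beta>0$, $b,c_o\in{\bf R}$, and $\kappa$ is the curvature of the boundary. The immersion is \emph{critical for $E$} if $\delta E=0$ for all variations, and \emph{critical for $\mathcal{H}$} if $\delta\mathcal{H}=0$ for all variations with compact support in the interior of $\Sigma$. As in \cite{PP}, the curvature vector of the boundary is written $\kappa_g n+\kappa_n\nu$, where $n$ is the outward conormal.

An axially symmetric immersion is generated by rotating about the $z$-axis a profile curve $\gamma(\sigma)=(r(\sigma),z(\sigma))$, where $\sigma\in[0,\ell]$ is arc length and $r>0$ on $(0,\ell)$. Each end of $\gamma$ either generates a boundary circle or is a \emph{pole}, where $r=0$. A disc has one pole and an annulus has none. (If an annulus winds several times about the axis, the energies are merely multiplied by a constant.) We direct $\gamma$ so that, in the $(r,z)$-plane,
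$$\gamma'=(\cos\varphi,\sin\varphi)\,,\qquad \nu=(-\sin\varphi,\cos\varphi)\,.$$
The principal curvatures are $\varphi'$ and $k:=\sin\varphi/r$, so $K=k\varphi'$ and
\begin{equation}\label{h}
2h=\varphi'+k+2c_o\,,\qquad\text{that is,}\qquad 2hr\,d\sigma=r\,d\varphi+dz+2c_or\,d\sigma\,.
\end{equation}

Deform $\gamma$ to $\gamma+tv$, where $v=(\xi,\eta)$ is smooth and, near a pole, $\xi$ is zero and $\eta$ is constant. This is an admissible variation of $X$, because near a pole it is a translation. Write $v'=\lambda\gamma'+\omega\nu$. Then
$$\delta r=\xi\,,\qquad\delta(d\sigma)=\lambda\,d\sigma\,,\qquad\delta\varphi=\omega\,,\qquad\delta(dz)=(rk\lambda+r'\omega)\,d\sigma\,.$$
The second form of \eqref{h} holds in any parameterization, so it may be differentiated with respect to $t$. Using it, and then the first form, we find
\begin{align*}
\delta(h^2r\,d\sigma)&=h\,\delta(2hr\,d\sigma)-h^2\,\delta(r\,d\sigma)\\
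&=h\left(\varphi'\xi+r\omega'+rk\lambda+r'\omega+[2c_o-h][\xi+r\lambda]\right)d\sigma\\
&=h\left([h-k]\xi+r[h-\varphi']\lambda+[r\omega]'\right)d\sigma\,.
\end{align*}
One integration by parts gives
\begin{equation}\label{varH}
\frac{\delta\mathcal{H}}{2\pi}=\int_0^\ell\left(h[h-k]\xi+F\cdot v'\right)d\sigma+\big[rh\omega\big]_0^\ell\,,
\end{equation}
where the \emph{force} $F$ is defined by
\begin{equation}\label{F}
F:=rh(h-\varphi')\,\gamma'-rh'\,\nu\,.
\end{equation}
Since $Kr\,d\sigma=-d(\cos\varphi)$ and $\kappa=1/r$, the rest of the energy depends only on the ends of $\gamma$:
\begin{equation}\label{rest}
\frac{E-a\mathcal{H}}{2\pi}=-b\big[\cos\varphi\big]_0^\ell+\sum_{\partial\Sigma}\left(\frac{\alpha}{r}+\beta r\right),
\end{equation}
the sum being taken over the boundary circles.

\section{The Governing Linear System}\label{3}

Throughout this section, \emph{$X$ is axially symmetric and is either critical for $E$, or a disc critical for $\mathcal{H}$}.

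\begin{lemma}\label{system} The force is horizontal, $F=(p,0)$, and on $(0,\ell)$
\begin{equation}\label{lin}
h'=k\,p\,,\qquad p'=(h-k)\,h\,,
\end{equation}
\begin{equation}\label{con}
p\cos\varphi=rh(h-\varphi')\,.
\end{equation}
\end{lemma}
{\it Proof.\:} Let $\xi$ and $\eta'$ be arbitrary smooth functions with compact support in $(0,\ell)$. Near each end of $\gamma$ the variation is a vertical translation, so \eqref{rest} does not change and $\delta E=a\,\delta\mathcal{H}$. For a disc, we choose the additive constant in $\eta$ so that $v$ vanishes near the boundary. Under either hypothesis, then, $\delta\mathcal{H}=0$. Writing $F=(p,f)$, formula \eqref{varH} becomes
$$\int_0^\ell\left(h[h-k]\xi+p\,\xi'+f\eta'\right)d\sigma=0\,.$$
Hence $f=0$ and $p'=(h-k)h$. The components of $F=(p,0)$ along $\gamma'$ and $\nu$ are $p\cos\varphi$ and $-p\sin\varphi$. Comparison with \eqref{F} gives \eqref{con} and $h'=kp$. {\bf q.e.d.}
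\\

We now regard \eqref{lin} as a linear system for the pair $(h,p)$, with continuous coefficients $k$ and $h-k$, and exhibit another solution.

\begin{theorem}\label{main} Either $H\equiv-c_o$ or, after a vertical translation,
\begin{equation}\label{RME2}
z\left(H+c_o\right)+\nu_3=0\qquad\text{on }\Sigma\,.
\end{equation}
\end{theorem}
{\it Proof.\:} Define
$$u:=zh+\cos\varphi\,,\qquad q:=zp+r(h-\varphi')=zp+\sin\varphi+2c_or-rh\,,$$
where the last equality is \eqref{h}. By \eqref{lin}, \eqref{h} and $\sin\varphi=rk$,
\begin{align*}
u'&=zkp+(h-\varphi')\sin\varphi=k\,q\,,\\
q'&=p\sin\varphi+z(h-k)h+(\varphi'+2c_o-h)\cos\varphi-rkp=(h-k)\,u\,.
\end{align*}
Moreover, \eqref{con} says that $hq=pu$.

Suppose that $h(\sigma_o)\neq0$ for some $\sigma_o\in(0,\ell)$. Translate the surface vertically so that $u(\sigma_o)=0$. Then $q(\sigma_o)=0$ as well, because $hq=pu$. By uniqueness for linear systems, $u\equiv0$ on $(0,\ell)$, and by continuity on $[0,\ell]$. {\bf q.e.d.}
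\\

Equation \eqref{RME2} is \eqref{RME} with the denominator cleared. At a point where $z=0$ it forces $\nu_3=0$, so that $\lVert\nabla z\rVert=1$. Thus $\{z\neq0\}$ is dense, and \eqref{RME} holds on all of $\Sigma$ when its right side is extended by continuity. We use the two forms interchangeably.

\begin{remark}\normalfont Where $h\neq0$, the axial force is $f=rh^2\,(z+\nu_3/h)'$. Integrating $f=0$, as in \cite{PP}, gives one constant for each component of $\{h\neq0\}$. There may be several components, since \eqref{RME} makes $h$ vanish at every vertical tangent off the plane $\{z=0\}$. The linear system passes through these zeros with no further argument.
\end{remark}

\section{Axially Symmetric Equilibria}\label{4}

\subsection{Critica of $\mathcal{H}$}

We first recover Theorem 4.1 of \cite{PP}.

\begin{theorem}\label{discs} An axially symmetric disc which is critical for $\mathcal{H}$ is a planar disc with $c_o=0$, a spherical cap with $H\equiv-c_o\neq0$, or a vertical translate of a solution of \eqref{RME}.
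\end{theorem}
{\it Proof.\:} By Theorem \ref{main}, we may assume that $h\equiv0$. The function $r\sin\varphi+c_or^2$ has derivative $2hr\cos\varphi=0$ and vanishes at the pole. So $k\equiv-c_o$, and $\varphi'\equiv-c_o$ by \eqref{h}. The surface is totally umbilical, hence planar if $c_o=0$ and spherical otherwise. {\bf q.e.d.}
\\

The next statement contains Theorem 4.2 and Proposition 4.1 of \cite{PP}. It needs no symmetry, and the calculations are condensed forms of those given there.

\begin{theorem}\label{G} Let $X:\Sigma\rightarrow{\bf R}^3$ be a $\mathcal{C}^4$ immersion.
\begin{enumerate}[(i)]
\item If $z\neq0$ on $\Sigma$, then \eqref{RME} holds exactly when $X$ is critical for
$$\mathcal{G}:=\int_\Sigma\left(\frac{1}{z^2}+2c_o\frac{\nu_3}{z}\right)d\Sigma$$
under variations which vanish on $\partial\Sigma$.
\item If \eqref{RME} holds, then $X$ is critical for $\mathcal{H}$.
\end{enumerate}
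\end{theorem}
{\it Proof.\:} Let $\delta X$ vanish on $\partial\Sigma$ and put $\psi:=\nu\cdot\delta X$. For a function $w$ and a vector field $V$ defined near the surface, the classical variation formulas for weighted area and for flux are
$$\delta\int_\Sigma w\,d\Sigma=\int_\Sigma\left(\partial_\nu w-2Hw\right)\psi\,d\Sigma\,,\qquad\delta\int_\Sigma V\cdot\nu\,d\Sigma=\int_\Sigma({\rm div}\,V)\,\psi\,d\Sigma\,.$$
Taking $w=z^{-2}$ and $V=(0,0,2c_o/z)$, we obtain
$$\delta\mathcal{G}=-2\int_\Sigma z^{-3}\left(zh+\nu_3\right)\psi\,d\Sigma\,,$$
which proves (i).

For (ii), recall from \cite{OH} that $X$ is critical for $\mathcal{H}$ if and only if $\Delta H+Qh=0$, where $Q:=2(H[H-c_o]-K)$. The standard identities $\Delta z=2H\nu_3$ and $\Delta\nu_3=-2\nabla H\cdot\nabla z-(4H^2-2K)\nu_3$ give
$$\Delta\left(zh+\nu_3\right)=z\Delta H-Q\nu_3\,.$$
If $\nu_3=-zh$, this reads $z(\Delta H+Qh)=0$, and $\{z\neq0\}$ is dense. {\bf q.e.d.}

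\begin{remark}\normalfont For annuli, criticality for $\mathcal{H}$ alone is not enough in Theorem \ref{main}. If $c_o\neq0$, a vertical circular cylinder with $H\equiv c_o$ satisfies $\Delta H+Qh=0$, but has $h\equiv2c_o$ and $\nu_3\equiv0$. The proof of Lemma \ref{system} does not apply to it, because its two boundary circles are not free to slide apart.
\end{remark}

\subsection{Critica of $E$}

The boundary conditions are needed only to describe the boundary circles. Put $\varepsilon=1$ at $\sigma=\ell$ and $\varepsilon=-1$ at $\sigma=0$. On a boundary circle $n=\varepsilon\gamma'$, so
$$\kappa_n=k\,,\qquad\kappa_g=-\varepsilon\,\frac{\cos\varphi}{r}\,.$$
Let $X$ be critical for $E$. By Lemma \ref{system}, the integrand in \eqref{varH} equals $(p\xi)'$ for every $v$. Together with \eqref{rest}, this gives
$$0=\frac{\delta E}{2\pi}=\sum_{\partial\Sigma}\left(\varepsilon r\left[ah+bk\right]\omega+\left[\varepsilon ap+\beta-\alpha r^{-2}\right]\xi\right).$$
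The values of $\xi$ and $\omega$ at each boundary circle can be prescribed freely. Therefore
\begin{equation}\label{bc}
ah+bk=0\,,\qquad\varepsilon ap=\alpha r^{-2}-\beta\qquad\text{on }\partial\Sigma\,.
\end{equation}
We can now prove Proposition 4.2 and Theorem 4.3 of \cite{PP} together.

\begin{theorem}\label{E} Let $X$ be axially symmetric and critical for $E$. Then either $X$ is a piece of a Delaunay surface with $H\equiv-c_o$ whose boundary circles all have radius $\sqrt{\alpha/\beta}$, or \eqref{RME} holds after a vertical translation. In the second case, every boundary circle is a geodesic if $b=0$, while if $b\neq0$ each boundary circle has one of three types:
\begin{enumerate}[(i)]
\item It is a geodesic and lies in $\{z=0\}$.
\item It is not a geodesic and $r=\sqrt{\alpha/\beta}$.
\item It is not a geodesic, $r\neq\sqrt{\alpha/\beta}$, and $a\kappa_gr+\varepsilon b\kappa_nz=0$ along it.
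\end{enumerate}
On circles of the first two types, $a(H+c_o)^2+bK=0$.
\end{theorem}
{\it Proof.\:} If $h\equiv0$, the surface is a surface of revolution with constant mean curvature, that is, a Delaunay surface. Also $p\equiv0$ by \eqref{F}, so $r^2=\alpha/\beta$ on $\partial\Sigma$ by \eqref{bc}.

Otherwise, Theorem \ref{main} gives $\cos\varphi=-zh$. On $\partial\Sigma$ we have $ah=-bk$, so $a\cos\varphi=bkz$, or equivalently
$$a\kappa_gr+\varepsilon b\kappa_nz=0\,.$$
If $b=0$, this forces $\kappa_g=0$. If $b\neq0$ and $\kappa_g=0$, then $\lvert\kappa_n\rvert=1/r$ and it forces $z=0$. This proves the classification. Finally, \eqref{bc} and \eqref{con} give, on $\partial\Sigma$,
$$ah^2+bK=ah(h-\varphi')=\frac{ap\cos\varphi}{r}=\left(\beta-\alpha r^{-2}\right)\kappa_g\,,$$
which vanishes for types (i) and (ii). {\bf q.e.d.}

\end{document}
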